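\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb R}
\newcommand{\Integer}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\prob}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\expec}{\mathbb E}
\newcommand{\indic}{\mathbb I}
\newcommand{\tv}{\tilde v}

\begin{document}

\title[Point process bridges by reflection]{Point process bridges by
reflection and the convergence of Glosten-Milgrom equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{point process bridge, Skorokhod reflection, Glosten-Milgrom model,
Kyle model, insider trading, weak convergence}

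\begin{abstract}
We give a short proof of the theorems of \c{C}etin and Xing on the existence
of Glosten-Milgrom equilibria and their weak convergence to the Kyle-Back
equilibrium. The required point process bridge is obtained by reflecting the
noise trades on an independent random walk run backwards in time, so that the
position of the insider is a running maximum. The law of the bridge is
identified by permuting the subsets of a finite set, with no use of filtering
and no explosion to rule out. When the insider redraws her barrier along finer
and finer partitions, her strategies converge to the Kyle-Back strategy.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary construction of the bridge behind the
equilibrium of a Glosten-Milgrom model with a strategic insider. The model goes
back to Back and Baruch \cite{BB}. \c{C}etin and Xing \cite{CX} proved that it
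has an equilibrium, and that its equilibria converge to that of Kyle
\cite{Kyle} and Back \cite{Back} as orders become small and frequent. We
reprove both results.

In this market an asset is worth $\tv\in\{0,1\}$, and only the insider knows
which. The net demand $Z$ of the noise traders is a symmetric continuous-time
random walk with steps $\pm\delta$. The insider adds her own orders $X$, also of
size $\delta$, and the price is set by a market maker who sees only $Y=Z+X$.
To obtain an equilibrium it is enough to find an adapted $X$, increasing when
$\tv=1$ and decreasing when $\tv=0$, such that
\begin{enumerate}
\item[(i)] $Y$ has the law of $Z$;
\item[(ii)] $Y_1\geq y_\delta$ exactly when $\tv=1$, where $y_\delta$ is a
given threshold.
\end{enumerate}
Such a $Y$ is called a \emph{point process bridge} in \cite{CX}.

The construction in \cite{CX} begins with the jump intensities of $Z$ in an
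enlarged filtration. A process is then built jump by jump and shown to have
these intensities. Finally, a supermartingale argument, a change of measure and
a filtering computation exclude explosion and give (i) and (ii). Li and Xing
\cite{LX} extend this method to assets with more than two values. One can also
realise the intensities of a conditioned Poisson process by thinning a planar
Poisson process, as Klartag and Lehec \cite{KL} do in another context, but the
law must then still be recovered from the intensities.

We shall not need the intensities of $Y$. The insider privately draws a random
walk $\Gamma$, run backwards in time from $\Gamma_1=y_\delta$, and draws again
until $[\Gamma_0\leq0]$ agrees with $[\tv=1]$. She then trades just enough to
keep $Y$ from crossing $\Gamma$. When $\tv=1$ this means
\begin{equation}\label{e:intro}
 X_t=\max_{s\leq t}\,(\Gamma_s-Z_s)^+ .
\end{equation}
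This process is visibly finite and increasing, and it forces
$Y_1\geq y_\delta$. For (i), pool the jumps of $Z$ and $\Gamma$. Those of
$\Gamma$ form a uniformly distributed subset of the pool, and we show in Lemma
\ref{l:reflection} that those of $Y$ are the image of this subset under a
product of involutions. They are therefore uniformly distributed too.

Lemma \ref{l:reflection} is a Poisson counterpart of a theorem of Soucaliuc,
T\'oth and Werner \cite{STW}, by which reflection on an independent
time-reversed Brownian motion preserves Wiener measure. They deduce it from a
version for simple random walks; see also \cite{SW}. The involutions in our
proof are Metropolis updates, known in combinatorics as toggles
\cite{CF,Striker}. No result of these papers is assumed. What we add is this
proof of the reflection identity and its use for insider trading.

The strategy \eqref{e:intro} is enough for existence. For convergence we let
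the insider redraw $\Gamma$ at the points of a dyadic partition. Any limit of
her strategies then differs from the Kyle-Back drift by a continuous martingale
of finite variation, and so equals it. Our strategies are not those of
\cite{CX}, since they depend on the barrier as well as on the current demand.
The prices, the law of $(\tv,Y)$ and the expected profit are the same.

Section \ref{s:model} recalls the model and Section \ref{s:conditions} reduces
equilibrium to (i) and (ii). The bridge is built in Section \ref{s:bridge}.
Section \ref{s:main} proves the two main results, Theorems 5.1 and 5.3 of
\cite{CX}, under the same numbers.

\section{The model}\label{s:model}

We work in the setting of \cite{CX}. Trading takes place on $[0,1]$, the
interest rate is zero, and the value $\tv\in\{0,1\}$ of the asset, with
$0<\prob(\tv=1)<1$, is announced at time $1$. There are three kinds of agents.
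\begin{itemize}
\item \emph{Noise traders} have net demand $Z=Z^B-Z^S$, where $Z^B/\delta$ and
$Z^S/\delta$ are Poisson processes of intensity $\beta$, and $Z^B,Z^S,\tv$ are
independent. A process with the law of $Z$ will be called a \emph{walk}.
\item \emph{The insider} knows $\tv$ from the start and observes $Z$. Her net
demand is $X=X^B-X^S$.
\item \emph{The market maker} observes $Y=Z+X$, whose augmented natural
filtration is $\F^Y$, and quotes the price $p(Y_t,t)$.
\end{itemize}

\begin{defn}\label{d:price}
A \emph{pricing rule} is a function $p:\delta\Integer\times[0,1]\to[0,1]$ that
is continuously differentiable in $t$ and, for $t<1$, strictly increasing
in $y$.
\end{defn}

\begin{defn}\label{d:adm}
A strategy $(X^B,X^S;\F^I)$ is \emph{admissible} if
\begin{enumerate}
\item[i)] $\F^I$ is the usual augmentation of the filtration generated by
$\tv$, $Z$ and a filtration $\cH$ independent of $(\tv,Z)$;
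\item[ii)] $X^B$ and $X^S$ are integrable, $\F^I$-adapted, increasing point
processes that start from $0$ and have jumps of size $\delta$;
\item[iii)] their $\F^I$-dual predictable projections are absolutely
continuous.
\end{enumerate}
\end{defn}

The filtration $\cH$ carries the insider's private randomisation. She may trade
at the same instant as the noise traders, and in particular may cancel their
orders. Her profit is
\[
 \Pi=\int_0^1X_{t-}\,dp(Y_t,t)+(\tv-p(Y_1,1))X_1
    =\int_0^1(\tv-p(Y_t,t))\,dX_t .
\]

\begin{defn}\label{d:eq}
A pricing rule $p$ and an admissible strategy form a \emph{Glosten-Milgrom
equilibrium} if $p(Y_t,t)=\expec[\tv\,|\,\F^Y_t]$ for all $t\in[0,1]$ and,
given $p$, the strategy maximises $\expec[\Pi\,|\,\tv]$ among admissible
strategies.
\end{defn}

\section{Conditions for equilibrium}\label{s:conditions}

Fix $y_\delta\in\delta\Integer$ and set
\begin{equation}\label{e:p}
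 p(y,t):=\prob(y+Z_{1-t}\geq y_\delta).
\end{equation}
This is a pricing rule: it is smooth in $t$, and $Z_{1-t}$ charges every point
of $\delta\Integer$ when $t<1$. The substitution
\begin{equation}\label{e:sym}
 (\tv,Z,X,y_\delta)\longmapsto(1-\tv,-Z,-X,\delta-y_\delta)
\end{equation}
turns $p(y,t)$ into $1-p(-y,t)$ and leaves $\Pi$ unchanged, so statements about
$[\tv=0]$ follow from those about $[\tv=1]$.

The next proof is the verification argument of \cite{Back} and
\cite[Section 3]{CX}, shortened by writing the value function as an expectation
and treating all kinds of orders at once.

\begin{prop}\label{p:opt}
Let $p$ be given by \eqref{e:p}. Suppose that a strategy satisfies i) and ii)
of Definition \ref{d:adm}, that $X$ is increasing on $[\tv=1]$ and decreasing
on $[\tv=0]$, and that $[Y_1\geq y_\delta]=[\tv=1]$ a.s. Then it maximises
$\expec[\Pi\,|\,\tv]$ among all strategies satisfying i) and ii).
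\end{prop}

\begin{proof}
By \eqref{e:sym} we may work on $[\tv=1]$. The function
$H(y,t):=\expec[(y_\delta-\delta-y-Z_{1-t})^+]$ satisfies
\begin{gather}
 \partial_tH(y,t)+\beta\big(H(y+\delta,t)-2H(y,t)+H(y-\delta,t)\big)=0,
 \label{e:back}\\
 H(y-\delta,t)-H(y,t)=\delta\,(1-p(y,t)).\label{e:grad}
\end{gather}
Take any strategy satisfying i) and ii). Then
\begin{equation}\label{e:trade}
 (1-p(Y_t,t))\,\Delta X_t\leq H(Y_t-\Delta X_t,t)-H(Y_t,t).
\end{equation}
Indeed, by \eqref{e:grad} this is an equality if $\Delta X_t\in\{0,\delta\}$,
and it reads $p(Y_t,t)\leq p(Y_t+\delta,t)$ if $\Delta X_t=-\delta$. Put
\[
 M_t:=\sum_{s\leq t}\big(H(Y_{s-}+\Delta Z_s,s)-H(Y_{s-},s)\big)
      +\int_0^t\partial_tH(Y_{s-},s)\,ds .
\]
By \eqref{e:back}, $M$ is a sum of integrals of predictable processes against
the $\F^I$-martingales $Z^B_t/\delta-\beta t$ and $Z^S_t/\delta-\beta t$. The
integrands are bounded by \eqref{e:grad}, so $\expec[M_1\,|\,\tv]=0$. Since
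$Y_t-\Delta X_t=Y_{t-}+\Delta Z_t$, summing \eqref{e:trade} over $t$ gives
\[
 \Pi\leq H(0,0)-H(Y_1,1)+M_1\leq H(0,0)+M_1 .
\]
Both inequalities are equalities if $X$ is increasing and $Y_1\geq y_\delta$.
\end{proof}

\begin{thm}\label{t:suff}
If an admissible strategy satisfies the hypotheses of Proposition \ref{p:opt}
and $Y$ is a walk, then it forms a Glosten-Milgrom equilibrium with the pricing
rule \eqref{e:p}.
\end{thm}

\begin{proof}
The strategy is optimal by Proposition \ref{p:opt}. By the Markov property of
$Y$, we have
$\expec[\tv\,|\,\F^Y_t]=\prob(Y_1\geq y_\delta\,|\,\F^Y_t)=p(Y_t,t)$.
\end{proof}

\section{Construction of the bridge by reflection}\label{s:bridge}

The construction rests on the following identity in law.

\begin{lem}\label{l:reflection}
Let $Z$ and $U$ be independent walks on $[0,T]$, let $c\in\delta\Integer$, and
put $\Gamma_t:=c-(U_T-U_t)$. Define $Y:=Z+X$, where
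\begin{equation}\label{e:X}
 X_t:=\begin{cases}
 \phantom{-}\max_{s\leq t}\,(\Gamma_s-Z_s)^+ & \text{if } U_T\geq c,\\[2pt]
 -\max_{s\leq t}\,(Z_s+\delta-\Gamma_s)^+ & \text{if } U_T<c.
 \end{cases}
\end{equation}
Then $Y$ is a walk and $[Y_T\geq c]=[U_T\geq c]$ a.s.
\end{lem}

\begin{proof}
Almost surely $Z$ and $U$ never jump together. Let $\tau_1<\dots<\tau_N$ be the
jump times of $Z+U$ and $\varepsilon_1,\dots,\varepsilon_N$ the jump sizes, and
condition on these data. For $K\subset\{1,\dots,N\}$ let
\[
 w^K_t:=\sum_{k\in K}\varepsilon_k\indic_{[\tau_k\leq t]},
\]
and call $\indic_{[w^K_T\geq c]}$ the \emph{type} of $K$. Each jump belongs to
$U$ with probability $1/2$, independently of the others. Thus $U=w^{K_0}$ for a
uniformly distributed subset $K_0$.

Let $\varphi_k(K)$ be the symmetric difference $K\triangle\{k\}$ if this set
has the same type as $K$, and let $\varphi_k(K)=K$ otherwise. Each $\varphi_k$
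is an involution that preserves type. Hence, if $K_k:=\varphi_k(K_{k-1})$, the
set $K_N$ is uniformly distributed and has the type of $K_0$. It follows that
$w:=w^{K_N}$ has the law of $U$, and that $[w_T\geq c]=[U_T\geq c]$.

It remains to see that $w=Y$. Suppose $U_T\geq c$. The path $w^{K_{k-1}}$ has
the jumps of $w$ before $\tau_k$ and those of $U$ from $\tau_k$ on. Step $k$
proposes to replace its jump $\Delta U_{\tau_k}$ by $\Delta Z_{\tau_k}$; one of
these is $\varepsilon_k$ and the other is $0$. The proposed terminal value is
\[
 w_{\tau_k-}+\Delta Z_{\tau_k}+U_T-U_{\tau_k}
 =c+\big(w_{\tau_k-}+\Delta Z_{\tau_k}-\Gamma_{\tau_k}\big),
\]
so the proposal is accepted exactly when
$w_{\tau_k-}+\Delta Z_{\tau_k}\geq\Gamma_{\tau_k}$. A proposal moves the
terminal value by $\pm\delta$. If it is refused, the terminal value must
therefore be exactly $c$, which means that $w_{\tau_k}=\Gamma_{\tau_k}$. In
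both cases
\[
 w_{\tau_k}=\max\big(w_{\tau_k-}+\Delta Z_{\tau_k},\ \Gamma_{\tau_k}\big).
\]
Subtracting $Z_{\tau_k}$, and recalling that $w_0=0\geq\Gamma_0$, we find that
$w-Z$ is the running maximum in \eqref{e:X}. If $U_T<c$, a refusal means that
the terminal value is $c-\delta$. Then
$w_{\tau_k}=\min(w_{\tau_k-}+\Delta Z_{\tau_k},\,\Gamma_{\tau_k}-\delta)$,
which gives the second line of \eqref{e:X}.
\end{proof}

We now turn the lemma into a strategy. Fix a partition $0=t_0<\dots<t_m=1$. A
reader interested only in existence may take $m=1$. Let $U^{k,j}$, for
$0\leq k<m$ and $j\geq1$, be independent walks on $[0,1]$ that are independent
of $(\tv,Z)$, and put $\Gamma^{k,j}_t:=y_\delta-(U^{k,j}_1-U^{k,j}_t)$.

Start from $X_0=0$. At time $t_k$ the insider takes as her barrier $\Gamma^k$
the first of $\Gamma^{k,1},\Gamma^{k,2},\dots$ for which
$\indic_{[Y_{t_k}\geq\Gamma^{k,j}_{t_k}]}=\tv$. For $t\in[t_k,t_{k+1}]$ she
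holds
\begin{equation}\label{e:strategy}
 X_t:=\begin{cases}
 X_{t_k}\vee\max_{t_k\leq s\leq t}\,(\Gamma^k_s-Z_s) & \text{if }\tv=1,\\[2pt]
 X_{t_k}\wedge\min_{t_k\leq s\leq t}\,(\Gamma^k_s-\delta-Z_s)
   & \text{if }\tv=0.
 \end{cases}
\end{equation}
Set $X^B:=\indic_{[\tv=1]}X$ and $X^S:=-\indic_{[\tv=0]}X$. Let $\cH_t$ be
generated by the paths of all the $U^{k,j}$ on $[0,t]$, together with the
ordered lists of their jump sizes on $[0,1]$. The insider thus knows in advance
which steps her private walks will take, but not when. Let $\F^I$ be the
corresponding filtration in Definition \ref{d:adm} i).

For $s<1$ and $i\in\{0,1\}$, denote by $\Q^i_{s,x}$ the law of
$(x+Z_t-Z_s)_{t\in[s,1]}$ conditioned on
$\indic_{[x+Z_1-Z_s\geq y_\delta]}=i$. Let $\G_k$ be generated by $\tv$,
$(Z_s)_{s\leq t_k}$ and the walks $U^{l,j}$ with $l<k$. Note that
$(Y_s,Z_s)_{s\leq t_k}$ is $\G_k$-measurable.

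\begin{prop}\label{p:bridge}
Suppose that $\prob(\tv=1)=\prob(Z_1\geq y_\delta)$. Then
\begin{enumerate}
\item[i)] for $k<m$, the law of $(Y_t)_{t\in[t_k,1]}$ given $\G_k$ is
$\Q^{\tv}_{t_k,Y_{t_k}}$;
\item[ii)] $Y$ is a walk and $[Y_1\geq y_\delta]=[\tv=1]$ a.s.;
\item[iii)] $(X^B,X^S;\F^I)$ is admissible.
\end{enumerate}
\end{prop}

\begin{proof}
i) Condition on $\G_k$, and put $T=1-t_k$ and $c=y_\delta-Y_{t_k}$. The
candidates $\Gamma^{k,j}$ qualify independently and with the same positive
probability. So $\Gamma^k$ exists, and its increments after $t_k$ form a walk
$U$ conditioned on $\indic_{[U_T\geq c]}=\tv$, independent of the increments of
$Z$ after $t_k$. In terms of these increments \eqref{e:strategy} is
\eqref{e:X}. By Lemma \ref{l:reflection}, the law of $Y$ on $[t_k,t_{k+1}]$ is
the restriction of $\Q^{\tv}_{t_k,Y_{t_k}}$ to that interval. This settles
$k=m-1$. The other cases follow by backward induction: by the Markov property
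of $Z$, under $\Q^i_{s,x}$ and given the path $\omega$ up to time $t<1$, the
rest of the path has law $\Q^i_{t,\omega_t}$.

ii) By i), the law of $Y$ given $\tv$ is $\Q^{\tv}_{0,0}$. By hypothesis, the
mixture of $\Q^1_{0,0}$ and $\Q^0_{0,0}$ with weights $\prob(\tv=1)$ and
$\prob(\tv=0)$ is the law of $Z$.

iii) Each $U^{k,j}_1$ is $\cH_0$-measurable, so the barriers and $X$ are
$\F^I$-adapted. The paths of $X$ are monotone and move by jumps of size
$\delta$, and $\expec|X_1|\leq\expec|Y_1|+\expec|Z_1|<\infty$. Moreover, $X$
jumps only when $Z$ or one of the $U^{k,j}$ does. The jumps of $Z$ have
$\F^I$-intensity $2\beta$. Given $\cH_0$, the jump times of $U^{k,j}$ are the
order statistics of independent uniform variables, so their counting process
$N$ has $\F^I$-intensity $(N_1-N_{t-})/(1-t)$. Hence a predictable set $A$ that
is $dt\otimes d\prob$-null a.s.\ contains none of these jump times, and
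$\expec\int_0^1\indic_A\,dX^B=0$. The Radon-Nikodym theorem on the predictable
$\sigma$-field now gives a predictable $\theta$ such that
$\int_0^\cdot\theta_s\,ds$ is the dual predictable projection of $X^B$. The
same holds for $X^S$.
\end{proof}

\section{Existence and convergence of equilibria}\label{s:main}

Existence is now immediate.

\begin{thm}\label{t:existence}
Suppose that the probability space carries a sequence of independent uniform
random variables, independent of $(\tv,Z)$, and that
$\prob(Z_1\geq y_\delta)=\prob(\tv=1)$ for some $y_\delta\in\delta\Integer$.
Then a Glosten-Milgrom equilibrium exists. For every partition, one is given by
\eqref{e:p} and \eqref{e:strategy}.
\end{thm}

\begin{proof}
Realise the walks $U^{k,j}$ as Borel functions of distinct members of the
sequence, and apply Proposition \ref{p:bridge} and Theorem \ref{t:suff}.
\end{proof}

\begin{rem}\label{r:filtration}
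In the statement of \cite[Theorem 5.1]{CX} all the uniform variables are known
at time $0$. Our strategy is adapted to that larger filtration, and it remains
optimal there by Proposition \ref{p:opt}. Condition iii) of Definition
\ref{d:adm}, however, has to be read in a filtration that reveals the
randomisation gradually, whichever bridge is used. Indeed, the event
$[Z\equiv0]$ has positive probability, and on it the insider must trade for one
of the two values of $\tv$. In the larger filtration the time of her first
order coincides on this event with a time known at $0$, so the dual predictable
projection has a jump.

The same event shows that randomisation cannot be avoided, a question raised in
\cite[Section 1]{CX}. If $X$ were a function of $(\tv,Z)$, this first order
would come at a deterministic time, whereas a walk has no fixed time of
discontinuity.
\end{rem}

We turn to the limit of small orders. Let $q:=\prob(\tv=1)$, let $W$ be a
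Brownian motion independent of $\tv$, and let $y_0:=\Phi^{-1}(1-q)$, where
$\Phi$ is the standard normal distribution function. In the \emph{Kyle-Back
equilibrium} the noise demand is $W$, and the pricing rule and the total demand
are
\begin{gather}
 p^0(y,t):=\prob(y+W_{1-t}\geq y_0),\label{e:p0}\\
 Y=W+\indic_{[\tv=1]}\int_0^\cdot\partial_y\log p^0(Y_s,s)\,ds
    +\indic_{[\tv=0]}\int_0^\cdot\partial_y\log\big(1-p^0(Y_s,s)\big)\,ds .
 \label{e:Y0}
\end{gather}
Write $Y^{0,H}=W+B^0$ and $Y^{0,L}=W-S^0$ for the solutions of \eqref{e:Y0}
with $\tv$ replaced by $1$ and by $0$, so that
\[
 B^0=\int_0^\cdot\frac{\partial_yp^0}{p^0}(Y^{0,H}_s,s)\,ds,\qquad
 S^0=\int_0^\cdot\frac{\partial_yp^0}{1-p^0}(Y^{0,L}_s,s)\,ds .
\]
Both drifts are locally Lipschitz on $\Real\times[0,1)$, so the solutions are
determined by the path of $W$. The proof below also shows that they do not
explode and that they extend continuously to $t=1$.

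For each $\delta>0$, let $Z^\delta$ be the noise demand with order size $\delta$
and intensity $\beta^\delta$. Put
\[
 y_\delta:=\min\{y\in\delta\Integer:\ \prob(Z^\delta_1\leq y)\geq1-q\},
\]
and let $\tv^\delta$ be a Bernoulli variable, independent of $Z^\delta$, with
$\prob(\tv^\delta=1)=\prob(Z^\delta_1\geq y_\delta)$. Define $p^\delta$ by
\eqref{e:p} for all real $y$. The ask and bid prices are
$a^\delta(y,t):=p^\delta(y+\delta,t)$ and $b^\delta(y,t):=p^\delta(y-\delta,t)$.
Convergence in law of processes refers to the Skorokhod topology on $[0,1]$.

\begin{thm}\label{t:convergence}
For every $q\in(0,1)$ there are admissible strategies
$(X^{B,\delta},X^{S,\delta};\F^{I,\delta})$, $\delta>0$, each forming with
$p^\delta$ a Glosten-Milgrom equilibrium for the asset value $\tv^\delta$. If
$\beta^\delta=(2\delta^2)^{-1}$, they have the following properties as
$\delta\downarrow0$.
\begin{enumerate}
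\item[i)] At every $(y,t)\in\Real\times[0,1)$, the prices $a^\delta$,
$b^\delta$ and $p^\delta$ converge to $p^0$, while $(a^\delta-p^\delta)/\delta$
and $(p^\delta-b^\delta)/\delta$ converge to $\partial_yp^0$. In particular
$\prob(\tv^\delta=1)\to q$.
\item[ii)] Given $\tv^\delta=1$, the triple $(Y^\delta,Z^\delta,X^{B,\delta})$
converges in law to $(Y^{0,H},W,B^0)$. Given $\tv^\delta=0$, the triple
$(Y^\delta,Z^\delta,X^{S,\delta})$ converges in law to $(Y^{0,L},W,S^0)$.
\item[iii)] The limits $p^0$ and
$Y^0:=\indic_{[\tv=1]}Y^{0,H}+\indic_{[\tv=0]}Y^{0,L}$ are the pricing rule and
the total demand of the Kyle-Back equilibrium.
\end{enumerate}
\end{thm}

\begin{proof}
Take the equilibrium of Theorem \ref{t:existence} for the dyadic partition of
mesh $2^{-n(\delta)}$, where $n(\delta)\to\infty$ at any rate.

i) By Donsker's theorem for L\'evy processes \cite[Corollary VII.3.6]{JS},
$Z^\delta$ converges in law to $W$. Since $\Phi$ is continuous and strictly
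increasing, $y_\delta\to y_0$. Since $W_{1-t}$ has no atoms,
$p^\delta(x_\delta,t)\to p^0(x,t)$ whenever $x_\delta\to x$, which gives the
convergence of the three prices. Each of $a^\delta-p^\delta$ and
$p^\delta-b^\delta$, evaluated at $(y,t)$, equals
$\prob(Z^\delta_{1-t}=z_\delta)$ for a point $z_\delta\in\delta\Integer$ within
distance $\delta$ of $y_\delta-y$. Fourier inversion gives
\[
 \frac1\delta\,\prob(Z^\delta_{1-t}=z_\delta)
 =\frac1{2\pi}\int_{-\pi/\delta}^{\pi/\delta}
 \exp\Big(-iuz_\delta-(1-t)\frac{1-\cos\delta u}{\delta^2}\Big)\,du .
\]
As $1-\cos x\geq2x^2/\pi^2$ on $[-\pi,\pi]$, dominated convergence applies. The
limit is the density of $W_{1-t}$ at $y_0-y$, which is $\partial_yp^0(y,t)$.

ii) We shall use only that $y_\delta\to y_0$, so by \eqref{e:sym} it suffices
to work conditionally on $\tv^\delta=1$. Write $\mathbf Q^\delta_{s,x}$ for the
law $\Q^1_{s,x}$ in the model with order size $\delta$, and $\mathbf Q_{s,x}$
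for the law of a Brownian motion started from $x$ at time $s$ and conditioned
to end in $[y_0,\infty)$. The conditioning event has positive Wiener measure
and a null boundary, so Donsker's theorem gives, for $s<1$,
\begin{equation}\label{e:kernel}
 \mathbf Q^\delta_{s,x_\delta}\Rightarrow\mathbf Q_{s,x}
 \qquad\text{whenever } x_\delta\to x .
\end{equation}
Now $Y^\delta$ has law $\mathbf Q^\delta_{0,0}$ and $Z^\delta$ is still a walk.
The pairs $(Y^\delta,Z^\delta)$ are therefore tight. Let $(Y,W)$ be their limit
along some sequence $\delta\to0$. Its paths are continuous, so
$X^{B,\delta}=Y^\delta-Z^\delta$ converges jointly with the pair to $X:=Y-W$,
which is continuous and increasing.

Fix a dyadic $s<1$, which is a point of the partition for all small $\delta$.
Let $F$ be a bounded continuous function of a pair of paths on $[0,s]$, and $G$
a bounded continuous function of a path on $[s,1]$. By Proposition
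\ref{p:bridge} i),
\[
 \expec\big[F(Y^\delta,Z^\delta)\,G(Y^\delta)\big]
 =\expec\Big[F(Y^\delta,Z^\delta)\int G\,d\mathbf Q^\delta_{s,Y^\delta_s}\Big].
\]
This identity passes to the limit by \eqref{e:kernel}, Skorokhod's
representation and bounded convergence. Thus, given
$\F_s:=\sigma(Y_r,W_r;\,r\leq s)$, the law of $Y$ on $[s,1]$ is
$\mathbf Q_{s,Y_s}$. The increments of $W$ after $s$ are independent of $\F_s$,
since independence is preserved by weak limits.

On $[s,t]$ with $t<1$, the law $\mathbf Q_{s,x}$ has density
$p^0(\omega_t,t)/p^0(x,s)$ with respect to Wiener measure. Girsanov's theorem
then shows that
\[
 W':=Y-B,\qquad\text{where } B:=\int_0^\cdot\partial_y\log p^0(Y_r,r)\,dr,
\]
is a Brownian motion on $[0,1)$ whose increments after each dyadic $s$ are
independent of $\F_s$. Approximating an arbitrary $s$ by dyadic times from
above, we see that $W$ and $W'$ are both $(\F_t)$-martingales. Hence
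\[
 X-B=W'-W
\]
is a continuous martingale on $[0,1)$ that starts from $0$ and has locally
finite variation, and so it vanishes. This says that $Y$ solves \eqref{e:Y0}
with $\tv=1$. Therefore $Y=Y^{0,H}$ and $X=B^0$ on $[0,1)$, and also at $t=1$
by continuity and monotone convergence. The law of the limit does not depend on
the sequence, which proves ii).

iii) The process $Y^0$ solves \eqref{e:Y0} by definition. For completeness we
check that \eqref{e:p0} and \eqref{e:Y0} do form an equilibrium. By the proof
of ii), $Y^{0,H}$ and $Y^{0,L}$ are Brownian motions conditioned to end above
and below $y_0$. Since $q=\prob(W_1\geq y_0)$, the process $Y^0$ is a Brownian
motion with $[Y^0_1\geq y_0]=[\tv=1]$, and so
$p^0(Y^0_t,t)=\expec[\tv\,|\,\F^{Y^0}_t]$. Next, let
$H^0(y,t):=\expec[(y_0-y-W_{1-t})^+]$, so that $\partial_yH^0=p^0-1$. For any
continuous adapted $X$ of finite variation with $X_0=0$, and $Y=W+X$, It\^o's
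formula gives
\[
 \int_0^1(1-p^0(Y_t,t))\,dX_t
 =H^0(0,0)-(y_0-Y_1)^+-\int_0^1(1-p^0(Y_t,t))\,dW_t .
\]
The expected profit on $[\tv=1]$ is thus at most $H^0(0,0)$, and $B^0$ attains
this value. The case $\tv=0$ is symmetric.
\end{proof}

\begin{rem}\label{r:refresh}
Redrawing the barrier is essential for ii). With $m=1$ and given
$\tv^\delta=1$, the strategies \eqref{e:intro} converge in law to
\[
 \max_{s\leq t}\,\big(y_0-W^*_1+W^*_s-W_s\big)^+,\qquad t\in[0,1],
\]
where $W^*$ has law $\mathbf Q_{0,0}$ and is independent of $W$. This process
vanishes near $t=0$, whereas $B^0$ is strictly increasing. Yet the laws of
$Y^\delta$ and of $Z^\delta$ do not depend on the partition. Their separate
limits, on which the proof of \cite[Theorem 5.3 ii)]{CX} relies, thus do not by
themselves determine the limit of $Y^\delta-Z^\delta$. Information on the joint
law is needed, and here it comes from Proposition \ref{p:bridge} i).
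\end{rem}

\end{document}
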